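\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lcm}{\operatorname{lcm}}
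\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Poincar\'e sums for rational conformal field theories]{Positivity of Poincar\'e sums for minimal models and Wess--Zumino--Witten models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Virasoro minimal models for which the Poincar\'e sum of the vacuum character, the genus one partition function of pure gravity, is an average of physical modular invariants. For Wess--Zumino--Witten models and for the unitary minimal models of simply laced $W$-algebras we prove that, outside a few explicit series of small rank or level, the sum has negative multiplicities in all but finitely many cases.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e sums are a basic source of modular invariant functions. In three-dimensional gravity they describe the sum over all solid tori that fill a given boundary torus \cite{MW1}. If the result is to count states, it must decompose into characters with non-negative multiplicities. This does not follow from the construction.

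For rational conformal field theories the sum is finite. It was studied by Castro, Gaberdiel, Hartman, Maloney and Volpato \cite{CGHMV}, who found that it gives the partition functions of the Ising and tricritical Ising models, but not those of the later unitary minimal models. Maloney and Witten \cite{MW2} suggested that it might instead be an average over several theories. This raises the problem of deciding for which chiral algebras it is such an average. Meruliya, Mukhi and Singh \cite{MMS} found infinite families of positive examples with few modular invariants, and computed many individual cases. The answer is also positive for $\fsl_N$ at level one \cite{MM}; see \cite{Ra} for rational tori. It is negative for the minimal model $(14,15)$, as shown in \cite{BKOZ}. These results rest on an explicit knowledge of all modular invariants. Here we solve the problem for all Virasoro minimal models, and we prove a finiteness theorem that covers all simple Lie algebras at once and uses no classification of invariants.

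Let us state the results more precisely. The characters $\chi_\lambda$ of a rational theory transform under a unitary representation $\omega$ of $\Gamma=\Sl_2(\Z)$ with finite image. The average of $|\chi_0|^2$ over $\Gamma$, where $\chi_0$ is the vacuum character, is
\[
\sum_{\lambda,\mu}P_{\lambda\mu}\,\overline{\chi_\lambda}\,\chi_\mu,
\qquad
P=\frac{1}{|\omega(\Gamma)|}\sum_{g\in\omega(\Gamma)}gE_0g^{-1}.
\]
Here $E_0$ is the projection onto the vacuum. As usual we work with the matrix $P$, so distinct primaries are kept apart even if their specialized characters agree. A matrix commuting with $\omega$ is called an \emph{invariant}. It is \emph{physical} if its entries are non-negative integers and its vacuum entry is $1$. We say that $P$ is an \emph{ensemble average} if it is a non-negative linear combination of physical invariants.

Consider the set
\begin{equation}\label{eq:N}
\calN=\{\ell,\ 2\ell,\ \ell^2;\ \ell\text{ prime}\}\cup\{2^a;\ a\geq1\}\cup\{12,18\}.
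\end{equation}
For the Virasoro minimal model $(p,q)$, unitary or not, we show that $P$ is an ensemble average if and only if $p$ and $q$ both lie in $\calN$. In every other case $P$ has a negative entry and is not even a linear combination of physical invariants, see Theorem \ref{thm:vir}. The same alternative holds for $\fsl_2$ at level $k$, with the condition $k+2\in\calN$ (Theorem \ref{thm:sl2}).

Our main result concerns an arbitrary simple Lie algebra $\g$ at a level $k\geq1$. We call the pair $(\g,k)$ \emph{small} if it belongs to one of the series
\begin{equation}\label{eq:small}
(\fsl_2,k),\quad(\fsl_3,k),\quad(\fsl_N,k\leq3),\quad(\fsp_{2N},1),\quad(\fso_N,k\leq4).
\end{equation}
We prove that for all but finitely many pairs that are not small, the matrix $P$ of the Wess--Zumino--Witten model lies outside the linear span of the invariants with non-negative entries. In particular, it has a negative entry and is not an ensemble average. The same is true for the unitary minimal model $(k+h^\vee,k+h^\vee+1)$ of the $W$-algebra of a simply laced $\g$, which is the setting of the higher spin theories of \cite{CGHMV}. These statements are Theorems \ref{thm:wzw} and \ref{thm:w}. Observe that the rank and the level may both vary.

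The proof uses the parity rule, by which all non-negative invariants vanish at certain positions. For fixed $\g$ we pair $P$ with an invariant built from a rational isometry that fixes the Weyl vector. The pairing is bounded below, whereas the positions allowed by the parity rule contribute $o(1)$ (Section \ref{sect:rank}). If rank and level are both large, the parity rule would split $P$ into more blocks than its rank permits (Section \ref{sect:both}). The case of fixed level is reduced to the first case by level-rank duality (Section \ref{sect:level}).

Some exclusions are necessary: there are infinitely many ensemble averages for $\fsl_2$, for $\fsl_3$ (Example \ref{ex:sl3}), and for $\fsl_N$ at level one. We do not classify the small pairs with $\g\neq\fsl_2$, and we have not determined the finite set of exceptions. It would be interesting to do both. Our results concern solid tori only. Sums over all topologies have been argued to yield ensemble averages in general \cite{DS}.

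\section{Poincar\'e sums and the Weil representation}

In this section we fix notation and collect the facts on averages and on Weil representations that are used later. We put $e(z)=e^{2\pi iz}$ and let $S,T$ be the standard generators of $\Gamma$. For a statement $\mathcal A$, the symbol $[\mathcal A]$ is $1$ if $\mathcal A$ holds and $0$ otherwise.

A \emph{based representation} is a finite dimensional Hilbert space $V$ with an orthonormal basis $(v_\lambda)$ and a projective unitary representation $\omega$ of $\Gamma$ with finite image. We identify endomorphisms of $V$ with matrices and write $E_\lambda$ for the projection onto $v_\lambda$. The \emph{Poincar\'e sum} $\av Y$ of a matrix $Y$ is the average of the matrices $\omega(\gamma)Y\omega(\gamma)^{-1}$. Thus $P=\av{E_0}$. The map $Y\mapsto\av Y$ preserves positive semi-definiteness and commutes with compression to a subrepresentation. It is the orthogonal projection onto the invariants. Hence $\av Y$ is the unique invariant with
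\begin{equation}\label{eq:pair}
\tr(\av YX)=\tr(YX)\qquad\text{for all invariants }X.
\end{equation}
This characterization is also the basis of the computations in \cite{CGHMV} and \cite{MMS}.

\begin{definition}
An invariant is \emph{admissible} if it is a linear combination of invariants with non-negative real entries.
\end{definition}

If $Y$ is real, the admissibility of $\av Y$ is unaffected when $V$ is replaced by the complex conjugate representation $\overline V$. The next lemma is a form of the familiar transfer of invariants by branching rules (see e.g. \cite{Wa}).

\begin{lemma}\label{lem:transfer}
Let $V,V',U$ be based representations. Let $\iota:V\to V'\otimes U$ be a linear map with non-negative entries that intertwines the actions of $\Gamma$ up to scalars of modulus one. Put $\Phi(Y)=\tr_U(\iota Y\iota^*)$, where $\tr_U$ is the partial trace. If $\av Y$ is admissible, then so is $\av{\Phi(Y)}$.
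\end{lemma}

\begin{proof}
The linear map $\Phi$ commutes with conjugation by $\Gamma$. So it takes invariants to invariants, and $\Phi(\av Y)=\av{\Phi(Y)}$. It also preserves non-negativity of the entries.
\end{proof}

Let $A$ be a finite abelian group with a non-degenerate quadratic form $Q:A\to\Q/\Z$, and put $B(x,y)=Q(x+y)-Q(x)-Q(y)$. The Weil representation on $\C[A]$, with its standard basis $(\frake_x)$, is given projectively by
\[
\omega(T)\frake_x=e(Q(x))\frake_x,\qquad
\omega(S)\frake_x=|A|^{-1/2}\sum_{y\in A}e(-B(x,y))\frake_y.
\]
The entries of an endomorphism $X$ of $\C[A]$ are written $X(x,y)$.

\begin{lemma}\label{lem:diag}
(See \cite{McG} Lemma 4.6 and \cite{BS} Section 2.) Let $m$ be a positive integer with $mQ=0$. Then $\Gamma(m)$ acts by scalars. For every $a$ coprime to $m$, some element of $\Gamma$ acts by a scalar multiple of $\frake_x\mapsto\frake_{ax}$. \hfill$\square$
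\end{lemma}

The following two lemmas are also well known. For the second, compare the lattice construction of invariants in \cite{Ga1}.

\begin{lemma}\label{lem:flat}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ and $x,z\in A$ we have $|\omega(\gamma)(x,z)|^2\leq1/|cA|$.
\end{lemma}

\begin{proof}
Put $D(v,u)\frake_x=e(B(v,x))\frake_{x+u}$. Up to scalars, conjugation by $\omega(T)$ and $\omega(S)$ takes $D(v,u)$ to $D(v+u,u)$ and $D(-u,v)$, respectively. Hence conjugation by $\omega(\gamma)$ takes $D(v,0)$ to a multiple of $D(av,cv)$. So the unit vector $\omega(\gamma)\frake_z$ is an eigenvector of all $D(av,cv)$, and the absolute values of its entries are constant on the cosets of $cA$.
\end{proof}

\begin{lemma}\label{lem:lagr}
Let $H\subset A\times A$ be a subgroup on which $Q(x)-Q(y)$ vanishes and which is its own orthogonal complement for this quadratic form. Then $\Omega(x,y)=[(x,y)\in H]$ is an invariant.
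\end{lemma}

\begin{proof}
The first condition says that $\Omega$ commutes with $\omega(T)$. The second gives $|H|=|A|$, and the $(x,y)$-entry of $\omega(S)\Omega\omega(S)^{-1}$ is
\[
|A|^{-1}\sum_{(u,v)\in H}e\big(B(y,v)-B(x,u)\big)=[(x,y)\in H].\qedhere
\]
\end{proof}

\section{Poincar\'e sums in rank one}

Let $n\geq2$, and let $A=\Z/2n\Z$ with $Q(x)=x^2/4n$. For $d\mid n$ we put
\[
\Omega_d(x,y)=[x+y\equiv0\ (2d)]\cdot[x-y\equiv0\ (2n/d)].
\]
These symmetric matrices span the invariants of $\C[A]$, see \cite{CIZ}. Their Gram matrix, which enters the next proof, was computed and inverted in \cite{MM}. We write $\mu(d)$ for the M\"obius function.

\begin{proposition}\label{prop:moebius}
If $x$ is coprime to $n$, then $\av{E_x}$ is a positive multiple of $\sum_{d\mid n}\frac{\mu(d)}{d}\Omega_d$.
\end{proposition}

\begin{proof}
The conditions $2a\mid x+y$ and $2b\mid x-y$ define a sublattice of index $2ab$ in $\Z^2$. Taking $a=\lcm(d,d')$ and $b=n/\gcd(d,d')$, we find
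\[
\tr(\Omega_d\Omega_{d'})=2n\,\gcd(d,d')/\lcm(d,d').
\]
If $\nu_\ell$ is the exponent of the prime $\ell$ in $d'$, it follows that
\[
\sum_{d\mid n}\frac{\mu(d)}{d}\tr(\Omega_d\Omega_{d'})
=2n\prod_{\ell\mid n}\big(\ell^{-\nu_\ell}-\ell^{-1-|\nu_\ell-1|}\big).
\]
This is positive for $d'=1$ and zero otherwise. On the other hand $\tr(E_x\Omega_{d'})=[d'\mid x]=[d'=1]$. Now apply \eqref{eq:pair}.
\end{proof}

\subsection{The case of $\fsl_2$}

The based representation for $\fsl_2$ at level $n-2$ is spanned by the vectors $(\frake_x-\frake_{-x})/\sqrt2$ with $0<x<n$. The vacuum corresponds to $x=1$. The compression of $\Omega_d$ has the entries
\[
M_d(x,y)=\Omega_d(x,y)-\Omega_d(x,-y).
\]
We have $M_{n/d}=-M_d$ and $M_d(n-x,n-y)=M_d(x,y)$. By Proposition \ref{prop:moebius}, the matrix $P$ is a positive multiple of
\[
K_n=\sum_{d\mid n}\frac{\mu(d)}{d}M_d.
\]
In particular $K_n(1,1)>0$.

According to \cite{CIZ}, the physical invariants are $Z_A=M_1$, then $Z_D=M_1-M_2$ for even $n\geq6$, then $Z_E=M_1-M_2-M_3$ for $n=12,18$, and one further invariant for $n=30$. The matrices $Z_A$ and $Z_D$ are supported on the positions with $y\in\{x,n-x\}$. The further invariant for $n=30$ is supported on odd $x,y$.

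\begin{theorem}\label{thm:sl2}
If $n\in\calN$, then $K_n$ is a non-negative combination of physical invariants. If $n\notin\calN$, then $K_n$ has a negative entry at a position where all physical invariants vanish.
\end{theorem}

\begin{proof}
For $n\in\calN$ the relation $M_{n/d}=-M_d$ gives
\begin{align*}
K_\ell&=\tfrac{\ell+1}{\ell}Z_A,&
K_{2\ell}&=\tfrac{\ell+1}{2\ell}Z_A+\tfrac{\ell-2}{2\ell}Z_D\quad(\ell\text{ odd}),\\
K_{\ell^2}&=Z_A,&
K_{2^a}&=\tfrac12(Z_A+Z_D)\quad(a\geq3),\\
K_{18}&=\tfrac12(Z_A+Z_E),&
K_{12}&=\tfrac13(Z_A+Z_D+Z_E).
\end{align*}

Now let $n\notin\calN$. For $0<t<s<n-t$ we have
\[
K_n(s+t,s-t)=F(s,t)-F(t,s),\qquad
F(s,t)=\sum_{d\mid n}\frac{\mu(d)}{d}\,[d\mid s]\,[\tfrac nd\mid t].
\]
For $n=30$ this gives $K_{30}(22,2)=-\frac16+\frac1{10}<0$, as required.

Let $n\neq30$, let $\ell$ be the least odd prime factor of $n$, and put $m=n/\ell$. Then $m\geq4$ and $m\neq\ell$. We define
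\[
j=\begin{cases}(m-1)/2,&\text{if $m$ is odd,}\\ m/2-1,&\text{if $m\equiv0\pmod4$,}\\ m/2-2,&\text{if $m\equiv2\pmod4$.}\end{cases}
\]
Then $j$ is coprime to $m$, and $j<m/2$. We claim that $j>m/\ell$. Indeed $j>m/3$ unless $m\in\{4,6,10\}$. The value $m=6$ would force $n=18$. For $m=4,10$ we have $\ell\geq5$ because $n\neq12,30$, and the claim holds again.

Hence we may take $s=\ell j$ and $t=m$. Since $\gcd(s,n)=\ell$, only $d=\ell$ contributes to $F(s,t)$ and only $d=m$ contributes to $F(t,s)$. Therefore
\[
K_n(s+t,s-t)=-\frac1\ell-\frac{\mu(m)}{m}.
\]
This is negative if $m>\ell$. If $m<\ell$, then $m$ is a power of $2$, so $\mu(m)=0$ and the entry is negative as well. Finally, $Z_A$ and $Z_D$ vanish at this position because $t\neq0$ and $2s\neq n$.
\end{proof}

\begin{remark}
The weights for $n=2\ell$ and for $n\leq43$ were obtained in \cite{MMS}. Notice that all powers of $2$ give ensemble averages, although the number of independent invariants is unbounded for these $n$. That a non-negative invariant of $\fsl_2$ is always a non-negative combination of physical ones is due to Gannon (\cite{Ga2} Lemma 4).
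\end{remark}

\subsection{The case of the Virasoro algebra}

Let $p,q\geq2$ be coprime. By symmetry we may assume that $p$ is odd. The primaries of the minimal model $(p,q)$ are labeled by the pairs $(r,s)$ with $r$ odd, $0<r<p$ and $0<s<q$. The vacuum is $(1,1)$. The characters are $(\theta_{qr-ps}-\theta_{qr+ps})/\eta$, where $\theta_x(\tau)=\sum_{y\equiv x\,(2pq)}e(y^2\tau/4pq)$. So the based representation is the subspace of $\C[\Z/2pq\Z]$ with the basis
\[
v_{r,s}=\frac12\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'\,\frake_{\sigma qr-\sigma'ps}.
\]
In this basis the physical invariants are the matrices $1\otimes Z$, where $Z$ is a physical invariant of $\fsl_2$ at level $q-2$, see \cite{CIZ}.

\begin{theorem}\label{thm:vir}
For the minimal model $(p,q)$ the following are equivalent:
\begin{enumerate}
\item $P$ is an ensemble average;
\item $P$ is a linear combination of physical invariants;
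\item all entries of $P$ are non-negative;
\item $p\in\calN$ and $q\in\calN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d\mid p$ and $d'\mid q$. For odd integers $r,r'$ and arbitrary integers $s,s'$, the Chinese remainder theorem for the moduli $p$ and $2q$ gives
\[
\Omega_{dd'}(qr-ps,qr'-ps')=\Omega_d(r,r')\,\Omega_{d'}(s,s'),
\]
where the three matrices belong to $n=pq$, $p$, and $q$. So the compression of $\Omega_{dd'}$ has the entries $M_d(r,r')M_{d'}(s,s')$. We apply Proposition \ref{prop:moebius} to $x=q-p$. It shows that $P$ is a positive multiple of $K_p^{\rm odd}\otimes K_q$, where $K_p^{\rm odd}$ is the restriction of $K_p$ to odd labels.

If (4) holds, then $p$ is a prime or the square of a prime, so $K_p$ is a positive scalar. Hence (1) follows from Theorem \ref{thm:sl2}. Clearly (1) implies (2) and (3).

If $q\notin\calN$, we multiply the negative entry of $K_q$ given by Theorem \ref{thm:sl2} by $K_p(1,1)$. If $p\notin\calN$, then $K_p$ has a negative entry at some $(r,r')$ with $r\neq r'$ and $r\equiv r'\pmod2$. Replacing it by $(p-r,p-r')$ if necessary, we may assume that the labels are odd, and we multiply by $K_q(1,1)$. In either case $P$ has a negative entry at a position where all physical invariants vanish. So (2) and (3) both fail.
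\end{proof}

\begin{example}
Among the unitary models $(p,p+1)$ with $3\leq p\leq100$, the ensemble averages occur for $p\leq13$ and for $p=16,17,18,22,25,31,37,46,58,61,73,82$. The first failure is the example of \cite{BKOZ}.
\end{example}

\section{Poincar\'e sums for affine Lie algebras}\label{sect:affine}

Let $\g$ be a simple Lie algebra of rank $r$, with Weyl group $W$, sign character $\eps$, Weyl vector $\rho$, and dual Coxeter number $h^\vee$. We normalize the bilinear form so that long roots have norm $2$. The coroot lattice $L$ is even, and its dual $L'$ is the weight lattice. Let $f$ be the least positive integer with $f\cdot(x,x)/2\in\Z$ for all $x\in L'$. For $y\in L\otimes\R$ we put
\[
\delta(y)=\sgn\prod_{\alpha>0}\sin\pi(\alpha,y).
\]
This function is $L$-periodic, satisfies $\delta(wy)=\eps(w)\delta(y)$, and equals $1$ on the open fundamental alcove.

For a level $k\geq1$ we put $n=k+h^\vee$, and $A=L'/nL$ with $Q(x)=(x,x)/2n$. The weights of level $k$ are the $\lambda\in L'$ for which $(\lambda+\rho)/n$ lies in the open alcove. Every $x\in A$ with $\delta(x/n)\neq0$ is uniquely of the form $w(\lambda+\rho)$, and the remaining elements of $A$ have non-trivial stabilizer in $W$. By \cite{KP}, the based representation of the Wess--Zumino--Witten model is the subspace $V(\g,k)\subset\C[A]$ with the basis
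\[
v_\lambda=|W|^{-1/2}\sum_{w\in W}\eps(w)\,\frake_{w(\lambda+\rho)}.
\]
We write $(S_{\lambda\mu})$ for the matrix of $S$, normalized so that all $S_{\lambda0}$ are positive. The quantum dimensions are
\begin{equation}\label{eq:qdim}
d_\lambda=\frac{S_{\lambda0}}{S_{00}}=\prod_{\alpha>0}\frac{\sin(\pi(\alpha,\lambda+\rho)/n)}{\sin(\pi(\alpha,\rho)/n)}.
\end{equation}
An endomorphism $X$ of $V(\g,k)$ is extended by zero on the orthogonal complement in $\C[A]$. Then $X(w(\lambda+\rho),w'(\mu+\rho))=\eps(ww')X_{\lambda\mu}/|W|$, and all other entries vanish.

For $x,y\in A$ we write $x\sim y$ if the function $a\mapsto\delta(ax/n)\delta(ay/n)$ is a non-zero constant on the integers coprime to $fn$. The following is the parity rule of \cite{Ga1} and \cite{RTW}; see also \cite{CG}.

\begin{lemma}\label{lem:parity}
If $X$ is an admissible invariant of $V(\g,k)$ and $X(x,y)\neq0$, then $x\sim y$.
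\end{lemma}

\begin{proof}
We may assume that all $X_{\lambda\mu}$ are non-negative. Then a non-zero entry $X(x,y)$ has the sign $\delta(x/n)\delta(y/n)$. But $X(ax,ay)=X(x,y)$ by Lemma \ref{lem:diag}.
\end{proof}

Let $\Lambda_0=0,\Lambda_1,\dots$ be the points $\Lambda$ of the closed alcove with $(\alpha,\Lambda)\in\Z$ for all roots $\alpha$. Their number is the order of the center of the simply connected group. They lie in $L'$ and are distinct modulo $L$. Moreover, $w\Lambda_i\equiv\Lambda_i\pmod L$ and $\rho-h^\vee\Lambda_i\in W\rho$. We call the weights $k\Lambda_i$ the \emph{corners}; they are the usual simple currents. We have
\begin{equation}\label{eq:corner}
v_{k\Lambda_i}=\pm|W|^{-1/2}\sum_{w\in W}\eps(w)\,\frake_{w\rho+n\Lambda_i}.
\end{equation}
Consequently $|S_{\lambda\mu}|=S_{0\mu}$ for every corner $\lambda$.

\begin{definition}
A \emph{seed} is a non-zero positive semi-definite matrix $Y$ on $V(\g,k)$ such that $Y_{\lambda\mu}=0$ unless $\lambda$ and $\mu$ are corners.
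\end{definition}

\subsection{The case of fixed rank}\label{sect:rank}

In this subsection $\g\neq\fsl_2,\fsl_3$ is fixed, and implied constants depend only on $\g$.

\begin{lemma}\label{lem:R}
There is an isometry $R$ of $L\otimes\Q$ with the following properties.
\begin{enumerate}
\item[(a)] $R\rho=\rho$, and $Rw\rho=w'\rho$ with $w,w'\in W$ implies $\eps(w)=\eps(w')$.
\item[(b)] $t(R-1)L'\subset L$ for some integer $t$ coprime to $|L'/L|$.
\item[(c)] For some root $\alpha$, the vector $R\alpha$ is not proportional to a root.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $r\geq3$, and put $d=|L'/L|$. The skew-adjoint maps $C$ with $C\rho=0$ and $CL'\subset dL'$ form a full lattice in the Lie algebra of $\operatorname{SO}(\rho^\perp)$. So their Cayley transforms $R=(1+C)(1-C)^{-1}$ are Zariski dense in this connected group. They satisfy (b) with $t=\det(1-C)\equiv1\pmod d$, because $R-1=2C(1-C)^{-1}$. Since $\dim\rho^\perp\geq2$, every vector outside $\R\rho$ has an infinite orbit under $\operatorname{SO}(\rho^\perp)$. By avoiding finitely many proper closed subsets, we can therefore arrange that (c) holds and that $Rw\rho\in W\rho$ only if $w\rho=\pm\rho$. This gives (a).

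Now let $r=2$. There is a vector $v\in L$ orthogonal to $\rho$ with $(v,v)=2t$, where $t=5$ for $B_2$ and $t=7$ for $G_2$. Indeed, for $B_2$ we have $\rho=(\frac32,\frac12)$ and take $v=(1,-3)$. For $G_2$ we have $(\rho,\rho)=14/3$ and $L=\sqrt{-3}\,L'$ in the complex plane, and we take $v=\sqrt{-3}\,\rho$. The reflection $Rx=x-(x,v)v/t$ fixes $\rho$ and satisfies (b).

Choose a root $\alpha$ with $(\alpha,v)\neq0$. Since $|(\alpha,v)|\leq2\sqrt t<t$ and $v\notin tL'$, we have $R\alpha\notin L'$. A rational vector that has the length of a root and is proportional to a root is itself a root. Hence (c) holds, and in particular $R\notin W$. If $Rw\rho=w'\rho$, then $w'^{-1}Rw$ is a non-trivial isometry of the plane fixing $\rho$. So it equals $R$, and (a) follows by taking determinants.
\end{proof}

We fix such an $R$ and put $M=L'\cap R^{-1}L'$ and $K=L\cap R^{-1}L$. The map $x\mapsto(x,Rx)$ identifies $M/nK$ with a subgroup $H$ of $A\times A$. Let $\Omega(x,y)=[(x,y)\in H]$.

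\begin{lemma}\label{lem:test}
The matrix $\Omega$ is an invariant of $\C[A]$. If $n$ is sufficiently large, then $\tr(Y\Omega)\geq\tr(Y)/|W|$ for every seed $Y$.
\end{lemma}

\begin{proof}
For $x,y\in L'$ the class of $(x,y)$ belongs to $H$ if and only if
\begin{equation}\label{eq:H}
Rx-y\in n(L+RL).
\end{equation}
Since the dual lattice of $M$ is $L+R^{-1}L$, this is also the condition for $(x,y)$ to be orthogonal to $H$. So Lemma \ref{lem:lagr} applies.

Suppose that $x=w\rho+n\Lambda_i$ and $y=w'\rho+n\Lambda_j$ satisfy \eqref{eq:H}. Then the bounded vector $Rw\rho-w'\rho$ lies in $n(L'+RL')$, so it vanishes for large $n$. Hence for these $x,y$ the condition \eqref{eq:H} is equivalent to
\[
Rw\rho=w'\rho\qquad\text{and}\qquad R\Lambda_i-\Lambda_j\in L+RL.
\]
By (b), the second condition implies $t(\Lambda_i-\Lambda_j)\in L$, so $i=j$. Conversely it holds for $i=j$, since both $t$ and $|L'/L|$ multiply $(R-1)\Lambda_i$ into $L+RL$. In view of \eqref{eq:corner} and (a), the compression of $\Omega$ to the span of the corners is the scalar
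\[
|W|^{-1}\,\#\{(w,w');\ Rw\rho=w'\rho\}\geq|W|^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:few}
The number of $x\in M/nK$ with $x\sim Rx$ is $O(n^{r-1})$.
\end{lemma}

\begin{proof}
Consider the function $y\mapsto\delta(y)\delta(Ry)$ on the torus $(L\otimes\R)/K$. Let $\alpha$ be as in (c). Near a generic point of $\alpha^\perp$ the first factor changes sign, while the second is a non-zero constant. So the function equals $\pm1$ on non-empty open sets $O_\pm$. We fix real trigonometric polynomials $\psi_\pm$ with positive mean that are negative outside $O_\pm$. We also fix a multiple $f_1$ of $f$ with $f_1M\subset K$.

If $x\sim Rx$, the points $ax/n$ with $a\in(\Z/f_1n\Z)^*$ miss one of the sets $O_\pm$. The corresponding polynomial has negative average over these points. Hence there is a non-zero $\xi$ in a fixed finite subset of the dual lattice of $K$ such that the average of $e(a(\xi,x)/n)$ has absolute value $\gg1$.

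Let $D$ be the denominator of $(\xi,x)/n$. It divides $f_1n$, and the average in question is the normalized Ramanujan sum $\mu(D)/\varphi(D)$. So $D$ is bounded, and it divides a fixed integer $D_0$. Thus $x$ lies in the kernel of one of finitely many homomorphisms
\[
M/nK\longrightarrow\Q/\Z,\qquad x\mapsto D_0(\xi,x)/n.
\]
Each of them has an image of order $\gg n$, and $|M/nK|\ll n^r$.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $Y$ be a seed of trace $1$, and let $X=\av Y$. For every subset $\mathcal B\subset A$ we have
\[
\sum_{x\in\mathcal B}X(x,x)\ll\sigma_0(n)\,\frac{|\mathcal B|^{1/r}}{n},
\]
where $\sigma_0(n)$ is the number of divisors of $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:corner}, we have $Y\leq\sum_zE_z$ as Hermitian forms, where $z$ runs through a subset of $A$ of bounded size. So it suffices to prove the estimate for $\av{E_z}$. Let $\gamma\in\Gamma$ have lower left entry $c$, and put $g=\gcd(c,n)$. Since $A$ contains $L/nL$, we have $|cA|\geq(n/g)^r$. Lemma \ref{lem:flat} gives
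\[
\sum_{x\in\mathcal B}|\omega(\gamma)(x,z)|^2\leq\min\left(1,\frac{g^r|\mathcal B|}{n^r}\right)\leq\frac{g\,|\mathcal B|^{1/r}}{n}.
\]
We average over $\Gamma/\Gamma(fn)$. For $m\mid n$, the proportion of $\gamma$ with $m\mid c$ is $1/[\Gamma:\Gamma_0(m)]\leq1/m$. Hence the average of $g$ is at most $\sigma_0(n)$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $\g\neq\fsl_2,\fsl_3$. If $k$ is sufficiently large, then $\av Y$ is not admissible for any seed $Y$ on $V(\g,k)$.
\end{proposition}

\begin{proof}
Assume that $\tr(Y)=1$ and that $X=\av Y$ is admissible. By Lemma \ref{lem:test}, formula \eqref{eq:pair}, and Lemma \ref{lem:parity},
\[
\frac1{|W|}\leq\tr(X\Omega)=\sum_{\substack{x\in M/nK\\x\sim Rx}}X(Rx,x)
\leq\frac12\sum_{\substack{x\in M/nK\\x\sim Rx}}\big(X(x,x)+X(Rx,Rx)\big).
\]
The last step uses that $X$ is positive semi-definite. The two maps $M/nK\to A$ given by $x\mapsto x$ and $x\mapsto Rx$ have kernels of order at most $[L:K]$. So Lemmas \ref{lem:few} and \ref{lem:mass} show that the right hand side is $O(\sigma_0(n)n^{-1/r})$. This tends to zero as $n\to\infty$.
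\end{proof}

The following example shows that $\fsl_3$ has to be excluded. Individual levels of $\fsl_3$ were studied in \cite{MMS}.

\begin{example}\label{ex:sl3}
Let $\g=\fsl_3$, and let $n=\ell\geq5$ be prime. Then $A$ is the orthogonal sum of $L/\ell L$, which contains $\rho$, and a group of order $3$. Accordingly $\av{E_\rho}$ is a tensor product. Its factor at $3$ is $(1+J)/4$, where $J$ is negation on the $3$-part. We compute the factor at $\ell$ by separating the matrices with $\ell\mid c$ from the others. After multiplication by $\ell^2-1$ its entries are
\begin{align*}
&[x=y\in\F_\ell^*\rho]+[Q(x)=Q(y)]\big([B(\rho,x-y)=0]-\tfrac1\ell\big)\\
&\qquad=[y=x]+[y=Cx]-[x=y=0]-\tfrac1\ell[Q(x)=Q(y)].
\end{align*}
Here $C$ is the reflection fixing $\rho$, which is charge conjugation. The last two terms are $W$-invariant in $x$, so they vanish on $V(\g,k)$. Hence $P$ is a positive multiple of $(1+C)(1+J)$. The map $J$ moves each $x\in A$ by an element of $\ell L'$, and this preserves $\delta(x/\ell)$. So $C$ and $J$ permute the $v_\lambda$ and fix $v_0$, and $P$ is an ensemble average.
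\end{example}

\subsection{The case of large rank and large level}\label{sect:both}

\begin{proposition}\label{prop:both}
There is an absolute constant $n_0$ with the following property. If $\g$ has rank $r\geq33$, and if $k\geq70$ and $n\geq n_0$, then $\av Y$ is not admissible for any diagonal seed $Y$ on $V(\g,k)$.
\end{proposition}

\begin{proof}
Assume that $X=\av Y$ is admissible. To a weight $\lambda$ we attach the function $a\mapsto\delta(a(\lambda+\rho)/n)\in\{\pm1\}$ on the integers coprime to $fn$. Let $\Sigma$ be the set of all these sign functions. We estimate $|\Sigma|$ in two ways.

By Lemma \ref{lem:parity}, the matrix $X$ is block diagonal, with one block for each element of $\Sigma$. The conjugate of $Y$ by $S$ has the positive diagonal entries $\tr(Y)S_{0\lambda}^2$. So all $X_{\lambda\lambda}$ are positive, and $|\Sigma|$ is at most the rank of $X$. Each $E_\lambda$ is fixed by $T$ and by $\Gamma(fn)$, so it has at most $(fn)^2$ conjugates. The algebra $\g$ is classical, whence $f\leq2n$, and there are at most $n$ corners. Consequently,
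\begin{equation}\label{eq:upper}
|\Sigma|\leq4n^5.
\end{equation}

For a lower bound we use the standard coordinates and the following data.
\[
\begin{array}{c|ccccc}
\g&m&u&\nu&\theta&t_x\\\hline
\fsl_{r+1}&r+1&n&n&0&1\\
\fso_{2r+1}&r&\lfloor n/2\rfloor&n&1&s_x\\
\fsp_{2r}&r&n-1&2n&1&s_{2x}\\
\fso_{2r}&r&\lfloor n/2\rfloor&n&1&1
\end{array}
\]
Here $s_j(a)=\sgn\sin(\pi aj/\nu)$. Every subset $\{x_1>\dots>x_m\}$ of $\{1,\dots,u\}$ defines a weight of level $k$ by $\lambda+\rho=(x_1,\dots,x_m)$, taken modulo $(1,\dots,1)$ in the first row. Its sign function is
\begin{equation}\label{eq:sign}
\prod_it_{x_i}\prod_{i<j}s_{x_i-x_j}\,s_{x_i+x_j}^{\,\theta}.
\end{equation}
In all cases $m\geq33$ and $u-m\geq(k-3)/2\geq33$.

Put $b=\lfloor n^{1/3}\rfloor$. We claim that for large $n$ no non-empty product of distinct functions among $s_1,\dots,s_{2b}$ is identically $1$. In fact, if $j$ is the largest index that occurs, the product is $-1$ whenever $1/j<a/\nu<1/j+1/j^2$. This interval for $a$ has length at least $n^{1/3}/4$. By inclusion and exclusion, it contains at least
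\[
\frac{n^{1/3}}4\cdot\frac{\varphi(fn)}{fn}-\sigma_0(fn)
\]
integers coprime to $fn$. Since $fn\leq2n^2$, this is positive for large $n$, and the claim follows.

For large $n$ we have $66\leq b\leq u$. So there is an integer $l$ with $33\leq l\leq b-33$ and $0\leq m-l\leq u-b$. We fix a set $I_0\subset\{b+1,\dots,u\}$ of size $m-l$. For $I\subset\{1,\dots,b-2\}$ of size $l-1$, consider the two weights given by $I\cup\{b-1\}\cup I_0$ and $I\cup\{b\}\cup I_0$. By \eqref{eq:sign}, the product of their sign functions is a function independent of $I$ times
\[
\prod_{i\in I}\beta_i,\qquad\beta_i=s_{b-1-i}\,s_{b-i}\,(s_{b-1+i}\,s_{b+i})^\theta.
\]
In a non-empty product of distinct $\beta_i$ with largest index $i$, the factor $s_{b-1-i}$ occurs exactly once. So by the claim different sets $I$ give different products. We obtain
\[
|\Sigma|^2\geq\binom{b-2}{l-1}\geq\binom{b-2}{32}\gg n^{32/3},
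\]
with an absolute constant. For large $n$ this contradicts \eqref{eq:upper}.
\end{proof}

\subsection{The case of fixed level}\label{sect:level}

\begin{lemma}\label{lem:dim}
Let $\g\neq\fsl_2$ be fixed. If $k$ is sufficiently large, then every weight $\lambda$ with $d_\lambda\leq2\sqrt2$ is a corner.
\end{lemma}

\begin{proof}
Take a sequence of such weights with $k\to\infty$, and put $x=\lambda+\rho$. For $\alpha>0$ the number $(\alpha,x)$ lies in $\frac16\Z$ and strictly between $0$ and $n$. So all factors in \eqref{eq:qdim} are bounded below by a positive constant, and hence they are also bounded above. Thus each $(\alpha,x)$ stays within bounded distance of $0$ or $n$. Along a subsequence we therefore have $x=n\Lambda_i+z$, with fixed $i$ and a fixed regular $z\in L'$.

Then $d_\lambda$ tends to $\prod_{\alpha>0}|(\alpha,z)|/(\alpha,\rho)$. By Weyl's formula this is the dimension of an irreducible representation of $\g$, which is trivial only if $z\in W\rho$. Non-trivial representations have dimension at least $3>2\sqrt2$. Hence $z\in W\rho$, and $\lambda$ is a corner by \eqref{eq:corner}.
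\end{proof}

We recall what we need about level-rank duality. Let $(\g,\g',\g'')$ be one of the triples
\[
(\fsl_N,\fsl_k,\fsl_{Nk}),\qquad(\fsp_{2N},\fsp_{2k},\fso_{4Nk}),\qquad(\fso_N,\fso_k,\fso_{Nk}),
\]
where $N,k\geq2$, and $N,k\geq5$ in the last case. Then $\g$ at level $k$ and $\g'$ at level $N$ together embed conformally in $\g''$ at level $1$. So the level one characters decompose as finite sums $\chi''_i=\sum_{\lambda,\mu}b_{i\lambda\mu}\chi_\lambda\chi'_\mu$ with integers $b_{i\lambda\mu}\geq0$, and $b_{000}=1$. The matrix $b$ intertwines the actions of $\Gamma$, see \cite{KW}. In particular, with the obvious notation for the three $S$-matrices,
\begin{equation}\label{eq:branch}
\sum_jS''_{ij}\,b_{j\kappa\nu}=\sum_{\lambda,\mu}b_{i\lambda\mu}\,S_{\lambda\kappa}S'_{\mu\nu}.
\end{equation}
In the level one vacuum module, the commutant of the first factor is the vacuum module of the second factor or, in the orthogonal case, possibly its extension by one simple current of order two (see \cite{Ha}, and also \cite{OS}, \cite{JL}). Hence
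\begin{equation}\label{eq:two}
\sum_\mu b_{00\mu}\,d_\mu\leq2.
\end{equation}

\begin{proposition}\label{prop:level}
Fix $k$, and let $\g=\fsl_N$ with $k\geq4$, or $\g=\fsp_{2N}$ with $k\geq2$, or $\g=\fso_N$ with $k\geq5$. If $N$ is sufficiently large, then $\av Y$ is not admissible for any diagonal seed $Y$ on $V(\g,k)$ with $Y_{00}>0$.
\end{proposition}

\begin{proof}
The algebra $\g'$ is fixed, simple, and different from $\fsl_2$ and $\fsl_3$. Since $b$ is a real intertwiner of unitary representations, it also defines an intertwiner
\[
\iota:V(\g,k)\longrightarrow\overline{V(\g',N)}\otimes V(\g'',1),\qquad
v_\lambda\mapsto\sum_{\mu,i}b_{i\lambda\mu}\,v_\mu\otimes v_i.
\]
The matrix $Y'=\Phi(Y)$ of Lemma \ref{lem:transfer} has the entries $\sum_{\lambda,i}Y_{\lambda\lambda}b_{i\lambda\mu}b_{i\lambda\mu'}$. It is real and positive semi-definite, and $Y'_{00}>0$.

We show that $Y'$ is a seed. By \eqref{eq:branch} with $\nu=0$ and the unitarity of $S$,
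\[
\sum_\mu b_{i\lambda\mu}S'_{\mu0}=\sum_{j,\kappa}S''_{ij}\,\overline{S_{\lambda\kappa}}\,b_{j\kappa0}.
\]
At level one we have $|S''_{ij}|\leq\sqrt2\,S''_{0j}$. If $\lambda$ is a corner, the right hand side is therefore at most $\sqrt2$ times its value for $i=\lambda=0$. Together with \eqref{eq:two} this gives $\sum_\mu b_{i\lambda\mu}d_\mu\leq2\sqrt2$. So for large $N$, Lemma \ref{lem:dim} shows that $b_{i\lambda\mu}\neq0$ only if $\mu$ is a corner.

By Proposition \ref{prop:rank}, the invariant $\av{Y'}$ is not admissible for large $N$. Lemma \ref{lem:transfer} now implies the assertion.
\end{proof}

\section{The finiteness theorem}

We now combine the three cases. Recall the definition \eqref{eq:small} of small pairs. The isomorphisms between classical algebras of low rank affect only finitely many pairs and may be ignored.

\begin{theorem}\label{thm:wzw}
For all but finitely many pairs $(\g,k)$ that are not small, the following holds. If $Y$ is a diagonal seed on $V(\g,k)$ with $Y_{00}>0$, then $\av Y$ is not admissible. In particular, the matrix $P$ of the Wess--Zumino--Witten model has a negative entry and is not a linear combination of physical invariants.
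\end{theorem}

\begin{proof}
Suppose that there are infinitely many counterexamples. If some $\g$ occurs infinitely often, we contradict Proposition \ref{prop:rank}. Otherwise the rank tends to infinity, and we may assume that $\g$ runs through one classical series. Proposition \ref{prop:both} shows that $k<70$ with finitely many exceptions. So some level occurs infinitely often, which contradicts Proposition \ref{prop:level}.

For the last assertion it remains to note that $P$ is real. The unitary matrices of $S$ and $T$ are symmetric, so their complex conjugates are their inverses. Hence complex conjugation preserves the group they generate, and it fixes $P$.
\end{proof}

Finally, let $\g$ be simply laced. The unitary minimal model $(k+h^\vee,k+h^\vee+1)$ of its $W$-algebra is the coset of $\g$ at level $k+1$ in $\g\oplus\g$ at levels $k$ and $1$, see \cite{ACL}. Its based representation can be described as follows (\cite{KW}, \cite{FKW}). The group $Z=L'/L$ acts on the weights of every level through symmetries of the affine Dynkin diagram, and it permutes the corners simply transitively. The primaries are the $Z$-orbits of triples $(\lambda,\nu,\mu)$ of levels $k$, $1$, and $k+1$ with $\lambda+\nu-\mu\in L$. The representation is the subspace of
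\[
V(\g,k)\otimes V(\g,1)\otimes\overline{V(\g,k+1)}
\]
whose basis consists of the normalized orbit sums. The vacuum is the orbit of $(0,0,0)$.

\begin{theorem}\label{thm:w}
For all but finitely many pairs $(\g,k)$ that are simply laced and not small, the matrix $P$ of the minimal model $(k+h^\vee,k+h^\vee+1)$ is not admissible. In particular, it has a negative entry and is not a linear combination of physical invariants.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:transfer} to the above inclusion, with $V'=V(\g,k)$ and with $U$ the product of the other two factors. The image of the vacuum is
\[
|Z|^{-1/2}\sum_iv_{k\Lambda_i}\otimes v_{\Lambda_i}\otimes v_{(k+1)\Lambda_i}.
\]
Hence $\Phi(E_0)=|Z|^{-1}\sum_iE_{k\Lambda_i}$. This is a diagonal seed with positive vacuum entry, so Theorem \ref{thm:wzw} shows that $P$ is not admissible. It is real for the same reason as before.
\end{proof}

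\begin{remark}
Lemma \ref{lem:transfer} also applies to the identity map of $V(\g,k)\otimes U$. So if the conclusion of Theorem \ref{thm:wzw} holds for $(\g,k)$, then positivity cannot be restored by taking the tensor product with any other rational theory.
\end{remark}

\end{document}
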